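# Dissociated Networks, Exchangeability, and the Giant Component of the Hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random subgraph is dissociated, or 1-independent, if its restrictions to disjoint sets of vertices are independent. We prove that a dissociated random subgraph of the hypercube, with all edge probabilities at least a fixed $p>1/2$, has with high probability a component containing more than one eighth of the vertices. Since there need not be a giant component at $p=1/2$, the threshold equals $1/2$ and the transition is discontinuous. The best previous upper bound on the threshold was $0.5847$. Falgas-Ravry and Pfenninger conjectured a precise lower bound for the size of the largest component. We establish it up to a factor of four for all $p>1/2$, prove it for $p>(\sqrt5-1)/2$, and disprove it for $p\le4-2\sqrt3$. No symmetry is assumed: the exchangeability needed in the proof is obtained from Ramsey's theorem.

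**Keywords:** bidirected Markov property, exchangeable partition, giant component, hypercube, influence, 1-independent percolation.

## 1 Introduction

Many random networks have edges that depend on each other only locally. The simplest assumption of this kind is that subnetworks on disjoint vertex sets are independent. In the literature on exchangeable arrays this is called *dissociatedness*, and Lauritzen, Rinaldo and Sadeghi (2018) identify it with the Markov property of the bidirected line graph. In percolation theory it is called *1-independence*, and it arises from renormalization; see Balister, Bollobás and Walters (2005). A central question is which edge probabilities force a large component in *every* such model (Balister and Bollobás, 2012; Day, Falgas-Ravry and Hancock, 2020).

For the hypercube $Q_n$ with independent edges, a component of size proportional to $2^n$ appears at edge probability $1/n$ (Ajtai, Komlós and Szemerédi, 1982). Balister, Johnston, Savery and Scott (2022) introduced the corresponding threshold $p_{\rm giant}$ for dissociated models. It is the infimum of those $p$ for which there is $c>0$ such that, uniformly over dissociated models with edge probabilities at least $p$, some component has at least $c2^n$ vertices with probability tending to one. They showed that
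$$1/2\le p_{\rm giant}\le0.5847,$$
the lower bound coming from a construction of Balister and Bollobás (2012).

Falgas-Ravry and Pfenninger (2023) conjectured that for every $p>1/2$ the largest component has, with high probability, at least $(\theta(p)-o(1))2^n$ vertices, where
$$\theta(p)=\frac{1+\sqrt{2p-1}}{2}.$$
This is the upper bound obtained by giving the vertices independent signs, positive with probability $\theta(p)$, and keeping the edges between equal signs. They proved the analogous statement for pseudorandom host graphs, a class which does not include the hypercube.

Our aim is to determine $p_{\rm giant}$. The starting point is a mechanism used by Lauritzen et al. (2018, Lemmas 1 and 4), who build on Diaconis and Freedman (1981). A bidirected Markov property factorizes marginal probabilities, exchangeability makes the factors equal, and together they force a mean square to vanish. Our models need not be exchangeable, but the neighbours of any vertex can be divided into sets on which there is enough exchangeability for this argument. The results are as follows.

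- For every $p>1/2$, the largest component has at least $(\theta(p)/4-o(1))2^n$ vertices with high probability (Proposition 5).
- Consequently $p_{\rm giant}=1/2$, and at this point the guaranteed proportion of vertices jumps from zero to at least $1/8$ (Corollary 1).
- The conjectured constant $\theta(p)$ is correct for $p>(\sqrt5-1)/2$ (Proposition 5), but too large for $1/2<p\le4-2\sqrt3$ (Example 2).

We do not determine the best constant for all $p$, and we give no rates of convergence.

Section 2 collects notation and standard tools, and Section 3 treats pairs of independent random partitions. In Section 4 we show that a typical vertex has a majority of its neighbours in a single component. Section 5 shows that this component essentially depends on a bounded number of coordinates, and Section 6 bounds how often it changes along those coordinates. Section 7 combines these facts.

## 2 Preliminaries

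### 2.1 Networks on the hypercube

The hypercube $Q_n$ has vertex set $\{0,1\}^n$. Elements of $[n]=\{1,\dots,n\}$ are *directions*. We write $x^s$ for $x$ with coordinate $s$ changed, and $x^{st}=(x^s)^t$. If $e=xy$ is an edge in direction $i$, its *parallels* are the edges $e^s=x^sy^s$ with $s\ne i$. The subcube through $x$ spanned by a set $I$ of directions is $Q(x,I)$.

The edges of a random spanning subgraph are called *open*, and its components are called *clusters*. We write $u\leftrightarrow_Iv$ if $u$ and $v$ are joined by an open path using only directions in $I$.

Let $\mathcal D(n,p)$ be the set of dissociated laws under which each edge is open with probability at least $p$. By induction, events determined by the edges inside pairwise disjoint vertex sets are mutually independent. The restriction of such a law to a subcube of dimension $n'$ belongs to $\mathcal D(n',p)$.

Unless stated otherwise, $p\in(1/2,1]$ is fixed, $n$ is large in terms of all other parameters, and all bounds and limits are uniform over $\mathcal D(n,p)$. Auxiliary random choices are made independently of the network.

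### 2.2 Labellings and influences

A *labelling* $g$ is a map from the vertices of $Q_n$ to any set. Its *influence* $\operatorname{Inf}_i(g)$ is the proportion of edges in direction $i$ whose ends have different labels. Part (b) below is the argument of Friedgut (1998).

**Lemma 1.** *Let $g$ be a labelling of $Q_n$, for any $n\ge0$.*

*(a) If at most $2^n$ edges have differently labelled ends, then two independent uniform vertices have the same label with probability at least $1/4$.*

*(b) Suppose $\sum_i\operatorname{Inf}_i(g)\le C$ and $\operatorname{Inf}_i(g)\le\tau$ for $i\notin J$. Let $x$ be uniform, and obtain $x'$ by resampling its coordinates outside $J$. Then for every integer $k\ge1$,*
$$\mathbb P\{g(x)\ne g(x')\}\le C/k+3^kC\sqrt\tau .$$

*Proof.* (a) By the edge-isoperimetric inequality (Hart, 1976), at least $|A|\log_2(2^n/|A|)$ edges leave any non-empty vertex set $A$. Summing over the label classes, with densities $\pi_l$, gives $\sum_l\pi_l\log_2(1/\pi_l)\le2$. Jensen's inequality then gives $\sum_l\pi_l^2\ge1/4$.

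(b) Replace each label by a sign, obtaining $h:Q_n\to\{\pm1\}$ with $\operatorname{Inf}_i(h)\le\operatorname{Inf}_i(g)$. Its Fourier–Walsh coefficients satisfy
$$\sum_W|W|\hat h(W)^2=\sum_i\operatorname{Inf}_i(h),\qquad\sum_{W\ni i,\ |W|\le k}\hat h(W)^2\le3^k\operatorname{Inf}_i(h)^{3/2},$$
the latter by hypercontractivity (Kahn, Kalai and Linial, 1988; O'Donnell, 2014, Ch. 9). Hence
$$2\,\mathbb P\{h(x)\ne h(x')\}=\sum_{W\not\subseteq J}\hat h(W)^2\le C/k+3^kC\sqrt\tau .$$
If the signs of the labels are independent and uniform, the left side has mean $\mathbb P\{g(x)\ne g(x')\}$. □

### 2.3 Cell systems

Given $L\ge2$ and $0<\varepsilon\le1/2$, a *cell system* $\mathcal T$ is a family of disjoint $L$-subsets of $[n]$, called *cells*, covering at least $(1-\varepsilon)n$ directions. It is *monochromatic* for a colouring of the unordered pairs of directions if, within each cell, all pairs have the same colour.

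A *weight* is a non-negative function $w$ on ordered pairs of distinct directions. We write $\bar w$ for its average, $w(T)$ for its sum over the pairs in $T$, and $w(\mathcal T)$ for the average of $w(T)$ over the cells.

**Lemma 2.** *Given $L$, $\varepsilon$ and $k$, there is $C$ such that every colouring with $k$ colours and every weight $w$ admit a monochromatic cell system with $w(\mathcal T)\le C\bar w$.*

*Proof.* By Ramsey's theorem there is $R_0$ such that any $R_0$ directions contain a monochromatic $L$-set. Fix an integer $R\ge2R_0/\varepsilon$, and choose $\lfloor n/R\rfloor$ disjoint blocks of size $R$ uniformly at random. A given pair lies in a common block with probability at most $R/(n-1)$. Thus, for some choice, the total weight inside blocks is at most $Rn\bar w$.

Remove monochromatic $L$-sets from each block until fewer than $R_0$ elements remain. At most $\varepsilon n/2+R\le\varepsilon n$ directions are left uncovered. There are at least $n/(2L)$ cells, so $C=2LR$ suffices. □

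## 3 Independent partitions and exchangeability

In this section $T$ is a set with $L$ elements, and $f(A)=|A\cap T|/L$ is the *frequency* of $A$. For a random partition $\Pi$ of $T$, let $z(s,t)$ be the probability that $s$ and $t$ lie in the same class. These marginal probabilities are the simplest Möbius parameters of $\Pi$, regarded as a random network on $T$. Exchangeability would make them equal for all $s\ne t$. We call $\Pi$ *nearly exchangeable* if, for $s\ne t$, they all lie in one interval of length $1/L$.

**Lemma 3.** *If $\Pi$ and $\Pi'$ are independent and $\Pi$ is nearly exchangeable, then*
$$\mathbb E\sum_{A\in\Pi,\ A'\in\Pi'}\{f(A\cap A')-f(A)f(A')\}^2\le4/L .$$

*Proof.* Put $H(s,t)=\sum_{A'\in\Pi'}\{1_{A'}(s)-f(A')\}\{1_{A'}(t)-f(A')\}$. Then $|H|\le2$ and $\sum_{s,t}H(s,t)=0$. Expanding the squares and using independence, the expectation equals
$$L^{-2}\sum_{s,t}z(s,t)\,\mathbb EH(s,t)=L^{-2}\sum_{s,t}\{z(s,t)-z_0\}\,\mathbb EH(s,t)$$
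for any constant $z_0$. Take $z_0$ to be one of the off-diagonal values of $z$. The diagonal and off-diagonal terms then each contribute at most $2/L$. □

For $\rho>1/2$, call a pair of numbers $(a,a')$ *$\rho$-dominant* if $a,a'\ge\rho$ and $a+a'\ge2\theta(\rho)$. The next lemma is related to the analysis of two complete graphs joined by a matching in Falgas-Ravry and Pfenninger (2023).

**Lemma 4.** *Fix $\rho\in(1/2,p)$. Let $\Pi,\Pi'$ be as in Lemma 3, and let $S$ be a random subset of $T$, possibly dependent on them. Suppose that*

*(a) the largest class of $\Pi$ has expected frequency at least $p$;*

*(b) the events $\{t\in S\}$ are independent, each with probability at least $p$;*

*(c) $\Pi$ and $\Pi'$ induce the same partition of $S$ with probability at least $1-1/L$.*

*Then, with probability tending to one uniformly as $L\to\infty$, there are $A\in\Pi$ and $A'\in\Pi'$ such that $A\cap A'\cap S\ne\varnothing$ and $(f(A),f(A'))$ is $\rho$-dominant.*

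*Proof.* Put $\xi=L^{-1/4}$ and $\alpha=(p-\rho)/3$. By the inequalities of Markov and Chebyshev, the following hold with probability $1-O(L^{-1/2})$: the sum in Lemma 3 is at most $\xi^2$, we have $f(S)\ge p-\xi$, and the partitions agree on $S$. We first work on this event.

Call a class *large* if its frequency is at least $\alpha$. Let $D$ and $D'$ be the unions of the remaining classes of $\Pi$ and $\Pi'$. Each partition has at most $1/\alpha$ large classes, so by Cauchy–Schwarz
$$f(D\cap D')-f(D)f(D')=\sum_{A,A'\text{ large}}\{f(A\cap A')-f(A)f(A')\}\le\xi/\alpha .$$

Call $A$ and $A'$ *matched* if $A\cap A'\cap S\neq\varnothing$. Each class is matched at most once, so at most $2/\alpha$ matched pairs contain a large class. The sum of $f(A)f(A')$ over matched pairs with exactly one large class is at most $2\alpha$. Therefore
$$p-\xi\le f(S)\le\sum_{k\ge0}a_ka_k'+2\alpha+3\xi/\alpha ,$$
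where $(a_0,a_0')=(f(D),f(D'))$ and the other $(a_k,a_k')$ are the frequencies of matched pairs of large classes. For large $L$ we obtain $\sum_ka_ka_k'\ge\rho$.

Both sequences have sum at most one, so $a_k\ge\rho$ and $a_l'\ge\rho$ for some $k,l$. If $k\ne l$, then
$$\rho\le a_k(1-a_l')+(1-a_k)a_l'<1/2,$$
which is false. Thus $k=l$, and $a_ka_k'+(1-a_k)(1-a_k')\ge\rho$. This says that $(2a_k-1)(2a_k'-1)\ge2\rho-1$, which implies that $(a_k,a_k')$ is $\rho$-dominant.

It remains to show that $k=0$ is unlikely. Let $\pi=\mathbb P\{f(D)>1/2\}$ and $\pi'=\mathbb P\{f(D')>1/2\}$. These two events are independent, and on the event considered above each is equivalent to $k=0$. Hence
$$\min(\pi,1-\pi)\le\pi(1-\pi')+(1-\pi)\pi'=O(L^{-1/2}).$$
When $f(D)>1/2$, every class of $\Pi$ has frequency at most $1/2$. So (a) gives $p\le1-\pi/2$, that is, $1-\pi\ge2p-1$. It follows that $\pi\to0$. □

## 4 Majority clusters

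The *majority cluster* $m(x)$ of a vertex $x$ is the cluster containing more than half of its neighbours, if there is one. It need not contain $x$.

Fix $\rho\in(1/2,p)$ and put $\gamma=1-1/(2\rho)$. Let $0<\varepsilon<\gamma/2$ and $q=\lceil1/\varepsilon\rceil$. Let $L>q$ be any integer large enough that the failure probability in Lemma 4 is at most $\varepsilon$.

### 4.1 Passing along an edge

Divide $[n]$ into $q$ *groups* of nearly equal size, so that each has at most $2\varepsilon n$ elements. For a direction $j$, let $I_j$ consist of all directions outside the group of $j$, together with those in its group that are smaller than $j$. Define
$$z_{x,j}(s,t)=\mathbb P(x^s\leftrightarrow_{I_j}x^t),\qquad\Delta_j(u,v)=\mathbb P(u\leftrightarrow_{I_j\cup\{j\}}v)-\mathbb P(u\leftrightarrow_{I_j}v),$$
and the weights
$$w_{x,j}(s,t)=\Delta_j(x^s,x^t)+\Delta_j(x^{js},x^{jt}),\qquad w_x=\frac1n\sum_jw_{x,j}.$$
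The sum of $\Delta_j(u,v)$ over one group telescopes and is at most one. Consequently
$$\sum_x\sum_j\bar w_{x,j}\le2q2^n.\tag{1}$$

For a cell $T$, let $E(x,j,T)$ be the following event: $j\notin T$, and some cluster contains proportions $a$ of $\{x^t:t\in T\}$ and $a'$ of $\{x^{jt}:t\in T\}$ with $(a,a')$ $\rho$-dominant.

**Lemma 5.** *Suppose that $T$ is disjoint from the group of $j$, that $\lfloor Lz_{x,j}(s,t)\rfloor$ is the same for all distinct $s,t\in T$, and that $w_{x,j}(T)\le1/L$. Then $\mathbb P\{E(x,j,T)\}\ge1-\varepsilon$.*

*Proof.* Let $\Pi$ and $\Pi'$ be the partitions of $T$ given by the relations $x^s\leftrightarrow_{I_j}x^t$ and $x^{js}\leftrightarrow_{I_j}x^{jt}$. They are determined by the disjoint subcubes $Q(x,I_j)$ and $Q(x^j,I_j)$, so they are independent. By hypothesis, $\Pi$ is nearly exchangeable. Let $S$ be the set of $t\in T$ for which $x^tx^{jt}$ is open.

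We check the conditions of Lemma 4. The directions $t\in T$ with $xx^t$ open lie in one class of $\Pi$, which gives (a). The edges defining $S$ are vertex-disjoint, which gives (b). If the partitions disagree on $s,t\in S$, then one of the pairs $x^s,x^t$ and $x^{js},x^{jt}$ is connected using $I_j\cup\{j\}$ but not using $I_j$. The probability of any disagreement is thus at most $w_{x,j}(T)$, which gives (c).

The two classes supplied by Lemma 4 are joined by an open edge, so they lie in one cluster. □

### 4.2 Consistency between cells

Different cells might still select different clusters. We exclude this by counting at distance two from $x$.

**Proposition 1.** *For each $x$ there is a non-random colouring $c_x$, with a number of colours bounded in terms of $\varepsilon$ and $L$, with the following property. Let $\mathcal T$ be a monochromatic cell system with $w_x(\mathcal T)\le\varepsilon/L$. Then each cell lies within one group. Moreover, if $T$ is a uniform cell, then with probability at least $1-54\varepsilon/\gamma^2$ the cluster $m(x)$ exists and contains at least $\rho L$ of the vertices $x^t$, $t\in T$.*

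*Proof.* In each group, mark the first and last direction, and enough others that at most $\varepsilon n/(qL)$ directions of the group lie between consecutive marks. The number of marks needed is bounded in terms of $\varepsilon$ and $L$. Let the colour of $\{s,t\}$ record $\lfloor Lz_{x,j}(s,t)\rfloor$ for every marked $j$, and whether $s$ and $t$ belong to the same group. Since $L>q$, a monochromatic cell lies within one group.

Fix such a cell. As $j$ increases through a group, $z_{x,j}(s,t)$ is non-decreasing. The common recorded value therefore changes across at most $L$ gaps in each group. Within any other gap, $\lfloor Lz_{x,j}(s,t)\rfloor$ equals the value at its ends. Hence the second hypothesis of Lemma 5 holds for all but $\varepsilon n$ directions $j$.

Now take independent uniform cells $T,T'$ and a uniform $j\in T'$. Given $T$, each value of $j$ has probability at most $2/n$. The three hypotheses of Lemma 5 thus fail with probabilities at most $4\varepsilon$, $2\varepsilon$ and $2\varepsilon$, and $E(x,j,T)$ fails with probability at most $9\varepsilon$. By Markov's inequality, with probability at least $1-9\varepsilon/\gamma$ it holds for more than $(1-\gamma)L$ of the directions $j\in T'$.

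Write $\Gamma(T)$ for the cluster containing at least $\rho L$ of the vertices $x^t$, $t\in T$, if it exists. On the event just described, $T\ne T'$, and $\Gamma(T)$ exists and contains more than $(1-\gamma)\rho L^2=L^2/2$ of the $L^2$ vertices
$$x^{tj},\qquad t\in T,\ j\in T'.$$
The same reasoning applies with $T$ and $T'$ interchanged. So $\Gamma(T)$ and $\Gamma(T')$ exist and coincide with probability at least $1-18\varepsilon/\gamma$.

Let $\lambda$ be the largest proportion of cells sharing one cluster $\Gamma(T)$. Given the network, the probability of the last event is at most $\lambda$, so $\mathbb E(1-\lambda)\le18\varepsilon/\gamma$. Thus $\lambda\ge1-\gamma/2$ except with probability $36\varepsilon/\gamma^2$. In that case the shared cluster contains at least $\lambda(1-\varepsilon)\rho n>n/2$ neighbours of $x$, and is $m(x)$. Adding the two error terms proves the claim. □

Call an edge $xy$ *$\rho$-strong* if some cluster contains proportions $a$ and $a'$ of the neighbours of $x$ and $y$, with $(a,a')$ $\rho$-dominant. This implies $m(x)=m(y)$.

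**Proposition 2.** *For every $\rho\in(1/2,p)$ and $\eta>0$ there is $C$ such that, outside a non-random set of at most $C2^n$ edges, each edge is $\rho$-strong with probability at least $1-\eta$.*

*Proof.* Use the preceding constructions with some $\rho_1\in(\rho,p)$ in place of $\rho$. For each pair $(x,i)$, apply Lemma 2 to the colouring $(c_x,\lfloor Lz_{x,i}\rfloor)$ and the weight $w=w_x+w_{x,i}$. By (1), the sum of $\bar w$ over all $(x,i)$ is at most $4q2^n$. So for all but $C2^n$ pairs, the resulting system has $w(\mathcal T)\le\varepsilon/L$.

Fix such a pair and take a uniform cell $T$. By Lemma 5, $E(x,i,T)$ fails with probability at most $4\varepsilon+\varepsilon+\varepsilon$. By Proposition 1, it therefore holds, with $m(x)$ as its cluster, with probability at least $1-60\varepsilon/\gamma^2$.

With probability at least $1-60\sqrt\varepsilon/\gamma^2$, this is true of all but a proportion $\sqrt\varepsilon$ of the cells. The proportions of neighbours of $x$ and $x^i$ lying in $m(x)$ are then at least $(1-\varepsilon)(1-\sqrt\varepsilon)$ times a $\rho_1$-dominant pair. Taking $\varepsilon$ small completes the proof. □

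Since $Q_n$ has $n2^{n-1}$ edges and $\eta$ is arbitrary, we have in particular
$$\mathbb P(\text{a uniform edge is $\rho$-strong})\to1.\tag{2}$$

## 5 Reduction to boundedly many directions

Statement (2) alone does not give a giant component, because the hypercube can be cut into small pieces by removing a vanishing proportion of its edges. We therefore take a second majority. Dissociatedness then makes the random errors in Proposition 2 negligible.

**Proposition 3.** *For every $\eta>0$ there is $d$ such that each law in $\mathcal D(n,p)$ admits a non-random set $J$ of at most $d$ directions with the following property. If $x$ is uniform and $x'$ is obtained by resampling its coordinates outside $J$, then $m(x)$ and $m(x')$ exist and coincide with probability at least $1-\eta$.*

*Proof.* Call an edge *discordant* unless $m$ exists and agrees at its two ends. Call it *spoilt* if more than $n/10$ of its parallels are discordant. Implied constants in this proof depend only on $p$.

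We first count the spoilt edges. Fix $\rho\in(1/2,p)$ and an integer $r\ge200$ with $\rho(1-2/r)>1/2$. Divide $[n]$ into nearly equal parts $H_1,\dots,H_r$. For each $l$, apply Proposition 2, with error $1/100$, to every subcube spanned by $[n]\setminus H_l$. Let $F$ be the union of all the exceptional sets, so that $|F|=O(2^n)$. By the choice of $r$, an edge which is $\rho$-strong within one of these subcubes is not discordant.

Let $F^+$ be the set of edges with more than $n/100$ parallels in $F$. Then $|F^+|\le100|F|$. Consider an edge $e\notin F^+$ in direction $i$. If $i\notin H_l$, the parallels $e^s$ with $s\in H_l$ lie in distinct subcubes spanned by $[n]\setminus H_l$. The events that they are strong within those subcubes are therefore independent. By Hoeffding's inequality, except with probability $e^{-\Omega(n)}$, at most $|H_l|/50$ of those outside $F$ fail to be strong. If this holds for every such $l$, then $e$ has at most
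$$2n/r+n/100+n/50<n/10$$
discordant parallels. Thus $e$ is spoilt with probability $e^{-\Omega(n)}$. By Markov's inequality, with probability tending to one there are at most $2^n/n$ spoilt edges outside $F^+$. Assume this from now on.

Let $M(x)$ be the cluster which equals $m(y)$ for more than $2n/3$ neighbours $y$ of $x$. If there is none, let $M(x)$ be a label used only at $x$.

Call $x$ *sound* if at most $n/20$ of its edges are spoilt. There are $O(2^n/n)$ unsound vertices. If $x$ is sound, the edge $x^sx^{st}$, a parallel of $xx^t$, is discordant for at most $n^2/20+n^2/10$ ordered pairs $s\ne t$. Hence
$$m(x^s)=m(x^{st})=m(x^t)$$
for at least $0.7n^2-n$ ordered pairs. Some cluster is therefore the value of $m$ at $0.7n-1$ or more neighbours of $x$, and $M(x)$ is that cluster.

Suppose $x$ and $y$ are sound and the edge $xy$ is not spoilt. More than $n/3$ directions $s$ satisfy both $m(x^s)=M(x)$ and $m(y^s)=M(y)$. One of them gives a parallel that is not discordant, so $M(x)=M(y)$.

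It follows that $\operatorname{Inf}_i(M)\le b_i$, where $b_i$ is the proportion of edges in direction $i$ that belong to $F^+$, plus a constant multiple of $1/n$. The numbers $b_i$ are non-random, and their sum is at most a constant $C$.

Choose $k$, and then $\tau>0$, so that $C/k+3^kC\sqrt\tau\le\eta/2$. Put $J=\{i:b_i>\tau\}$, so that $|J|\le C/\tau$. Lemma 1(b) gives
$$\mathbb P\{M(x)\ne M(x')\}\le\eta/2+o(1).$$
Finally, $m(x)$ exists and equals $M(x)$ whenever fewer than $n/3$ edges at $x$ are discordant. By (2), this has probability tending to one for uniform $x$. □

## 6 Majority clusters on a bounded subcube

The bound $d$ in Proposition 3 depends on $p$ and $\eta$. The next inequality is what makes the final constant absolute.

**Lemma 6.** *Let $g$ label the vertices of a finite triangle-free graph. Suppose that events $Y_v$ and $S_e$, each of probability greater than $1/2$, are attached to its vertices and edges. For a vertex set $U$, let $\mathcal A_U$ be the algebra generated by the $Y_v$ with $v\in U$ and the $S_e$ with $e\subseteq U$. Assume that*

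*(a) $\mathcal A_U$ and $\mathcal A_{U'}$ are independent whenever $U\cap U'=\varnothing$;*

*(b) if $g(u)\ne g(v)$, then $Y_u\cap Y_v\cap\bigcap_{e\in P}S_e$ is null for every path $P$ from $u$ to $v$.*

*Then the number of edges with differently labelled ends is at most the number of vertices.*

*Proof.* For adjacent $u,v$ put $\mu(u,v)=\mathbb P(S_{uv}\mid Y_v)$. Each vertex $u$ with a differently labelled neighbour chooses such a neighbour $u'$ maximizing $\mu(u,u')$. It suffices to show that every edge $uv$ with $g(u)\ne g(v)$ has $u'=v$ or $v'=u$.

Suppose not. Since there are no triangles, $u',u,v,v'$ is a path on four distinct vertices. Put
$$a=\mathbb P(Y_u),\quad b=\mathbb P(Y_v),\quad\mu=\mu(u,u'),\quad\nu=\mu(v,v').$$
Let $\mathbb P^*$ denote probability conditional on $Y_{u'}\cap Y_{v'}$. By (a), this conditioning does not affect $\mathcal A_{\{u,v\}}$, so
$$\mathbb P(S_{uv})\le b\,\mu(u,v)+a\,\mu(v,u)+\mathbb P^*(S_{uv}\cap Y_u^c\cap Y_v^c).\tag{3}$$
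Under $\mathbb P^*$, the events $S_{uu'}$ and $S_{vv'}$ are independent, with probabilities $\mu$ and $\nu$. By (b) they are, up to null sets, disjoint from $Y_u$ and $Y_v$ respectively. In particular $\mu\le1-a$ and $\nu\le1-b$.

Assume first that $g(u')\ne g(v')$. Under $\mathbb P^*$, the event $S_{uu'}\cap S_{vv'}$ lies in $Y_u^c\cap Y_v^c$ and is disjoint from $S_{uv}$. So (3) gives
$$\mathbb P(S_{uv})\le b\mu+a\nu+(1-a)(1-b)-\mu\nu .$$
The right side is increasing in $\mu$ and $\nu$ on the permitted range. It is therefore at most $b(1-a)+a(1-b)<1/2$, a contradiction.

Assume next that $g(u')=g(v')$. Then $u',u,v$ have three different labels. Given $Y_{u'}\cap Y_v$, the events $Y_u$, $S_{uu'}$ and $S_{uv}$ are pairwise disjoint, with probabilities $a$, $\mu$ and $\mu(u,v)$. Since $\mu\ge\mu(u,v)$, we obtain $\mu(u,v)\le(1-a)/2$. Likewise $\mu(v,u)\le(1-b)/2$. Now (3) gives
$$\mathbb P(S_{uv})\le\frac{b(1-a)+a(1-b)}2+(1-a)(1-b)=1-\frac{a+b}2<\frac12,$$
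again a contradiction. □

If all the events have probability at least $\rho>(\sqrt5-1)/2$, then no edge has differently labelled ends. Indeed, such an edge would satisfy $\mathbb P(S_{uv})\le1-\mathbb P(Y_u\cap Y_v)\le1-\rho^2<\rho$.

Both conclusions are stable. Fix the graph and a lower bound $\rho>1/2$ on the probabilities. Then there is $\xi>0$ such that they remain valid when (a) is weakened to
$$|\mathbb P(Z\cap Z')-\mathbb P(Z)\mathbb P(Z')|\le\xi\qquad(Z\in\mathcal A_U,\ Z'\in\mathcal A_{U'},\ U\cap U'=\varnothing).\tag{4}$$
Otherwise, take counterexamples with $\xi\to0$. Along a subsequence, the partition into label classes is fixed and the joint law of the finitely many indicators converges. The limit would be an exact counterexample.

**Proposition 4.** *Fix $d$. Let $J$ be a non-random set of at most $d$ directions, and let $x$ be uniform. With probability tending to one, uniformly in $J$, the cluster $m(v)$ exists for all $v\in Q(x,J)$ and at most $2^{|J|}$ edges of $Q(x,J)$ are discordant. If $p>(\sqrt5-1)/2$, the same holds with no discordant edges.*

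*Proof.* Fix $\rho\in(1/2,p)$, with $\rho>(\sqrt5-1)/2$ in the second case. Choose $\xi$ as in (4) for all cubes of dimension at most $d$. Put $B=[n]\setminus J$. For $v\in Q(x,J)$, let $m_B(v)$ be the majority cluster of $v$ for the network restricted to $Q(v,B)$. By (2) applied to these subcubes, with probability tending to one each $m_B(v)$ contains at least $\rho|B|>n/2$ neighbours of $v$. Then $m(v)$ exists and contains $m_B(v)$.

For the vertices and edges of $Q(x,J)$, define random subsets of $B$ by
$$Y_v=\{t\in B:v^t\in m_B(v)\},\qquad S_e=\{t\in B:e^t\text{ is open}\},$$
with $Y_v=\varnothing$ if $m_B(v)$ does not exist. The sets attached to the vertices and edges within $U$ are determined by the edges inside $\bigcup_{v\in U}Q(v,B)$. For fixed $x$, disjoint sets $U$ and $U'$ therefore give independent families.

Take $\varepsilon$ and $L$ as in Section 4, and compute $c_v$ and $w_v$ within $Q(v,B)$. Colour a pair $s,t\in B$ by recording all the colours $c_v$ and, for every Boolean combination $Z$ of the sets above, the number
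$$\lfloor L\,\mathbb P\{1_Z(s)=1_Z(t)\}\rfloor .$$
The number of colours is bounded independently of $n$. Apply Lemma 2 with $w=\sum_vw_v$. By (1), the average of $\bar w$ over $x$ is $O(1/n)$. So for all but a vanishing proportion of $x$, the resulting cell system satisfies the hypotheses of Proposition 1 for every $v\in Q(x,J)$.

Choose a uniform cell $T$, and let $f$ denote frequency in $T$. Proposition 1 gives $f(Y_v)\ge\rho$ for all $v$, except with probability $2^d\cdot54\varepsilon/\gamma^2$. Chebyshev's inequality gives $f(S_e)\ge\rho$ for all $e$. Lemma 3, applied to the partitions of $T$ by $Z$ and by $Z'$, gives all the inequalities (4) with $f$ in place of $\mathbb P$. The last two statements fail with probability $O(1/L)$, where the constant depends only on $d$, $p$ and $\rho$.

When all these statements hold, regard $(T,f)$ as a probability space and take $g=m$. Condition (b) of Lemma 6 holds, because any $t$ in the intersection gives an open path from $u^t\in m(u)$ to $v^t\in m(v)$. The stable form of the lemma and of the remark after it yields the conclusion. The failure probability is made arbitrarily small by taking $\varepsilon$ small, then $L$ large, then $n$ large. □

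## 7 The giant component

We can now prove the main result.

**Proposition 5.** *Let $p>1/2$ and $\delta>0$. Uniformly over $\mathcal D(n,p)$, with probability tending to one there is a cluster with at least*
$$\{\theta(p)/4-\delta\}\,2^n$$
*vertices. If $p>(\sqrt5-1)/2$, then $\theta(p)/4$ may be replaced by $\theta(p)$.*

*Proof.* Put $\kappa=1$ if $p>(\sqrt5-1)/2$, and $\kappa=1/4$ otherwise. Fix $\rho\in(1/2,p)$ and $\eta>0$, and take $J$ from Proposition 3. Define three functions of the network:

- $Z_1$ is the proportion of subcubes $Q(x,J)$ for which the conclusion of Proposition 4 fails;
- $Z_2$ is the conditional probability, given the network, that the event in Proposition 3 fails;
- $Z_3$ is the proportion of edges that are not $\rho$-strong.

For large $n$ their sum has mean at most $2\eta$. It is thus at most $\sqrt\eta$ with probability at least $1-2\sqrt\eta$. Fix a network for which this holds.

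Let $x$ and $y$ be independent uniform vertices, and let $u$ agree with $y$ on $J$ and with $x$ elsewhere. Then $x$ and $u$ are independent uniform vertices of one uniformly chosen subcube spanned by $J$. By Lemma 1(a), or trivially when $\kappa=1$, we have $m(x)=m(u)$ with probability at least $\kappa-Z_1$. Also $m(u)=m(y)$ with probability $1-Z_2$. Thus $m(x)$ and $m(y)$ exist and coincide with probability at least $\kappa-Z_1-Z_2$. So there is a cluster $\Gamma$ for which $V=\{v:m(v)=\Gamma\}$ has at least this density.

A strong edge meeting $V$ lies inside $V$. The number of strong edges inside $V$ is therefore at least
$$n|V|/2-Z_3\,n2^{n-1}\ge(\kappa-\sqrt\eta)\,n2^{n-1}.$$
The two ends of each such edge have, in total, at least $2\theta(\rho)n$ neighbours in $\Gamma$. Summing this count over all edges of $Q_n$ gives exactly $n^2|\Gamma|$. Hence
$$|\Gamma|\ge\theta(\rho)(\kappa-\sqrt\eta)2^n .$$
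Letting $\rho$ approach $p$ and $\eta$ approach zero proves the claim. □

**Example 1** (Balister and Bollobás, 2012; see Balister et al., 2022). Give a vertex the sign $+$ if its number of ones is $0$ modulo $4$, the sign $-$ if it is $2$ modulo $4$, and an independent uniform sign otherwise. Open the edges between equal signs. This law belongs to $\mathcal D(n,1/2)$. Each cluster lies within three consecutive levels of the cube, and so has $O(2^n/\sqrt n)$ vertices. □

Since $\theta(p)>1/2$, Proposition 5 and Example 1 together determine the threshold.

**Corollary 1.** *We have $p_{\rm giant}=1/2$. For every $p>1/2$, uniformly over $\mathcal D(n,p)$, some cluster has more than $2^n/8$ vertices with probability tending to one.*

The factor $1/4$ in Proposition 5 cannot be replaced by $1$ for all $p>1/2$. The next example modifies a three-state construction of Day et al. (2020) and Falgas-Ravry and Pfenninger (2023). It agrees with the latter at $p=4-2\sqrt3$.

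**Example 2.** Let $1/2<p\le4-2\sqrt3$, so that $t=\sqrt{2p-1}\le2-\sqrt3$. Put
$$a=\frac{1-3t^2}{1+t^2},\qquad b=\frac{t(3-t^2)}{1+t^2}.$$
Then $a^2+b^2=1+t^2$ and $a+bt=1-t^2$. Also $0<b\le a<1$, since $(1+t^2)(a-b)=(1+t)(1-4t+t^2)$.

Give the vertices independent states. If $x_1=1$, use $+$ and $-$ with probabilities $(1+t)/2$ and $(1-t)/2$. If $x_1=0$, use $+$, $-$ and $\star$ with probabilities $(a-b)/2$, $(a+b)/2$ and $1-a$. Open the edges between equal signs, and also the edge in direction $1$ at each vertex in state $\star$. The edge probabilities in the two halves and between them are
$$\frac{1+t^2}2,\qquad\frac{a^2+b^2}2,\qquad\frac{a-bt}2+1-a,$$
all of which equal $p$. So this law belongs to $\mathcal D(n,p)$.

A vertex in state $\star$ has exactly one open edge; give it the sign of the other end. Every cluster now has constant sign, and the average sign converges in probability to
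$$\{t-b+(1-a)t\}/2=-at .$$
With high probability, the largest cluster thus contains a proportion at most $(1+at)/2+o(1)$ of the vertices. This is less than $\theta(p)=(1+t)/2$. □

## 8 Discussion

We have shown that dissociatedness alone forces a giant component in the hypercube once all edge probabilities are bounded away from $1/2$ from above. Exchangeability entered only through Lemma 3, and only for pairs of directions. This is why Ramsey's theorem could supply it for models without any symmetry.

Two questions remain. The first is the exact guaranteed proportion for $1/2<p\le(\sqrt5-1)/2$. We have placed it between $\theta(p)/4$ and $\theta(p)$, and strictly below $\theta(p)$ when $p\le4-2\sqrt3$. Its limit as $p$ decreases to $1/2$ therefore lies between $1/8$ and $1/2$. The second is how quickly $p$ may approach $1/2$ as $n$ grows. Our use of Ramsey's theorem gives no useful bound for this.

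## References

Ajtai, M., Komlós, J. and Szemerédi, E. (1982). Largest random component of a $k$-cube. *Combinatorica* 2, 1–7.

Balister, P. and Bollobás, B. (2012). Critical probabilities of 1-independent percolation models. *Combinatorics, Probability and Computing* 21, 11–22.

Balister, P., Bollobás, B. and Walters, M. (2005). Continuum percolation with steps in the square or the disc. *Random Structures & Algorithms* 26, 392–403.

Balister, P., Johnston, T., Savery, M. and Scott, A. (2022). Improved bounds for 1-independent percolation on $\mathbb Z^n$. arXiv:2206.12335.

Day, A. N., Falgas-Ravry, V. and Hancock, R. (2020). Long paths and connectivity in 1-independent random graphs. *Random Structures & Algorithms* 57, 1007–1049.

Diaconis, P. and Freedman, D. (1981). On the statistics of vision: the Julesz conjecture. *Journal of Mathematical Psychology* 24, 112–138.

Falgas-Ravry, V. and Pfenninger, V. (2023). 1-independent percolation on $\mathbb Z^2\times K_n$. *Random Structures & Algorithms* 62, 887–910.

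Friedgut, E. (1998). Boolean functions with low average sensitivity depend on few coordinates. *Combinatorica* 18, 27–35.

Hart, S. (1976). A note on the edges of the $n$-cube. *Discrete Mathematics* 14, 157–163.

Kahn, J., Kalai, G. and Linial, N. (1988). The influence of variables on Boolean functions. *Proceedings of the 29th Symposium on Foundations of Computer Science*, 68–80.

Lauritzen, S., Rinaldo, A. and Sadeghi, K. (2018). Random networks, graphical models and exchangeability. *Journal of the Royal Statistical Society, Series B* 80, 481–508. arXiv:1701.08420.

O'Donnell, R. (2014). *Analysis of Boolean Functions*. Cambridge University Press.
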